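\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Rate-independent damage in thermo-viscoelastic materials\\
with bounded or slowly growing heat conductivity}
\author{Claude}
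\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system of Lazzaroni, Rossi, Thomas, and Toader for rate-independent damage in a
Kelvin--Voigt body with inertia, thermal expansion, and constant heat capacity. These authors
obtained energetic solutions for a heat conductivity growing like $\theta^\kappa$, with
$1<\kappa<2$ in dimension two and $1<\kappa<5/3$ in dimension three. We prove global existence for
large data for every $\kappa\ge0$ in dimension two and every $\kappa>2/9$ in dimension three;
for a clamped body $\kappa>1/5$ suffices. The planar case $\kappa=0$ is energy-critical and
requires slightly more regular initial data. It contains the classical system of
thermo-viscoelasticity with constant coefficients, for which we obtain solutions with finite
viscous dissipation that satisfy the heat equation and the energy balance as equalities. The main
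tool is a monotonicity formula that prevents heat from concentrating.
\end{abstract}

\section{Introduction}

In a viscous solid with thermal expansion, viscosity turns kinetic energy into heat and thermal
stresses turn heat back into kinetic energy. Conservation of energy does not limit how often this
cycle is repeated, and so it gives no bound on the viscous dissipation. Existence theories usually
recover such a bound by letting the heat capacity or the heat conductivity grow with the
temperature. In this paper we show that in the plane no growth is needed, and that in space less
growth is needed than the usual argument requires. We work with the damage model of \cite{LRTT},
in which the coefficients depend on the unknowns and need not be continuous in space or time.

\paragraph{The PDE system.}
The displacement $u$, the damage variable $z\in[0,1]$, and the temperature $\theta>0$ are governed
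in $Q:=(0,T)\times\Om$, with $\Om\subset\R^d$ and $d\in\{2,3\}$, by
\begin{subequations}\label{pde}
\begin{align}
&\rho\ddot u-\dv\big(\DD(z,\theta)e(\dot u)+\CC(z)e(u)-\theta\BB\big)=f_{\rm V},\\
&\partial{\rm R}_1(\dot z)+{\rm D}_zG(z,\nabla z)-\dv{\rm D}_\xi G(z,\nabla z)
 +\tfrac12\CC'(z)e(u):e(u)\ni0,\\
&\dot\theta-\dv\big(\KK(z,\theta)\nabla\theta\big)
 ={\rm R}_1(\dot z)+\DD(z,\theta)e(\dot u):e(\dot u)-\theta\BB:e(\dot u)+H.
\end{align}
\end{subequations}
Here $e(u)$ is the symmetric gradient, and ${\rm R}_1(\dot z)$ equals $|\dot z|$ for $\dot z\le0$
and $+\infty$ otherwise. The body is fixed on $\Gamma_{\rm D}\subset\partial\Om$ and loaded by a
traction on the rest of the boundary. On $\partial\Om$ one prescribes
${\rm D}_\xi G\cdot\nu=0$ and $\KK\nabla\theta\cdot\nu=h$. The conductivity $\KK(z,\theta)$ is
comparable to $(1+\theta)^\kappa$.

\paragraph{The energetic formulation.}
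We use the solution concept of Roub\'\i\v cek \cite{Rou10}, as adapted in \cite{LRTT}. It replaces
the flow rule by a semistability condition and a mechanical energy equality, and it requires the
momentum and heat equations in weak form. In particular the viscous dissipation has to be finite,
and no defect measure is allowed. The main theorem of \cite{LRTT} provides such solutions for
$1<\kappa<2$ if $d=2$, and for $1<\kappa<5/3$ if $d=3$.

\paragraph{Earlier results on the thermal coupling.}
A growing conductivity was used to control quadratic heat sources by Eck and Jaru\v sek
\cite{EJ} in contact problems, and by Feireisl, Petzeltov\'a, and Rocca \cite{FPR} in phase
transitions; see \cite{RR,Ros} for rate-dependent damage. The usual argument combines estimates of
Boccardo--Gallou\"et type \cite{BG} with interpolation, in order to bound $\theta$ in $L^2(Q)$.
It gives integrability with exponents below $\kappa+1+2/d$, so its natural limit is
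$\kappa>1-2/d$. We do not regard that range as essentially new, although most of it lies outside
the theorem of \cite{LRTT}.

For bounded conductivity, Roub\'\i\v cek \cite{Rou09} treated linear viscosity with a heat
capacity growing faster than $\theta^{(d-2)/2}$ by a positive power. Ma and Guo \cite{MG} treated a
scalar model whose thermal stress grows with an exponent below $(d+2)/(2d)$. For $d=2$ both results
just miss the case of constant heat capacity and linear thermal stress. That case was recently
addressed by Winkler \cite{Win}, without damage and with constant tensors, in smooth clamped
domains of any dimension; see also \cite{Fri}, and \cite{CMT} for the inviscid system. Winkler's
solutions are generalized ones. The strain rate is controlled in $L\log L$ rather than in $L^2$,
and the heat equation is replaced by renormalized inequalities and an energy inequality. This
remains so for $d=2$, where he removes the defect measure from the momentum equation. To our
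knowledge, large-data solutions with finite dissipation were not known even for the planar system
with constant coefficients.

\paragraph{Existence result.}
Theorem \ref{main} gives energetic solutions in the following ranges.
\begin{center}
\begin{tabular}{lccc}
 & \cite{LRTT} & limit of the usual argument & Theorem \ref{main}\\ \hline
$d=2$ & $1<\kappa<2$ & $\kappa>0$ & $\kappa\ge0$\\
$d=3$ & $1<\kappa<5/3$ & $\kappa>1/3$ & $\kappa>2/9$\\
$d=3$, $\Gamma_{\rm D}=\partial\Om$ & $1<\kappa<5/3$ & $\kappa>1/3$ & $\kappa>1/5$
\end{tabular}
\end{center}
The remaining exponents in dimension three, among them $\kappa=0$, are not settled here.

For $d=3$ we dispense with the bound for $\theta$ in $L^2(Q)$. We integrate the thermal power by
parts and use the bound on the kinetic energy. The kinetic energy plays a similar role in the
logarithmic entropy estimate of \cite{Win}.

The main work concerns $d=2$ and $\kappa=0$. The principal part of the momentum and heat equations
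is then invariant under $(\dot u,\theta)\mapsto(\lambda\dot u,\lambda^2\theta)(\lambda^2t,\lambda x)$,
and so is the energy. We consider a free energy whose reference temperature blows up like
$(t_*-t)^{-1}$, and show that it decreases up to lower-order terms. At some time before $t_*$
there is therefore little heat above the reference temperature, and little kinetic energy below
the parabolic length scale. The large-scale kinetic energy cannot be converted into heat in the
time that remains. Thus heat does not concentrate, and this supplies the smallness that closes the
critical estimate. The functional is a variant of the ballistic free energy used in relative
energy methods \cite{FN}. Tying a scale to the distance from a final time is familiar from
monotonicity formulas such as Struwe's \cite{Str}.

\paragraph{Plan of the paper.}
Section \ref{s:setup} contains the hypotheses and the theorem. In Section \ref{s:disc} we construct
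approximate solutions and estimate them, except for one bound in the critical case, which is proved
in Section \ref{s:crit}. The limit is taken in Section \ref{s:lim}.

\section{Setup and main result}\label{s:setup}

\noindent{\bf Notation.} We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$ and
$s_+:=\max\{s,0\}$, and we mostly omit the measures in integrals. The constants $c,C>0$ depend
only on the data, unless a subscript shows a further dependence.

\subsection{Assumptions}\label{s:ass}

\paragraph{Assumptions on the domain.}
The set $\Om\subset\R^d$ is a bounded Lipschitz domain, and $\Gamma_{\rm D}\subset\partial\Om$ is
nonempty and relatively open. For a fixed $q>1$ we set
\[
V:=\{\varphi\in H^1(\Om;\R^d):\varphi=0\text{ on }\Gamma_{\rm D}\},\qquad
\Z:=\{z\in W^{1,q}(\Om):0\le z\le1\}.
\]
By Korn's inequality, $\|\varphi\|_V:=\|e(\varphi)\|_2$ is equivalent to the $H^1$-norm on $V$.

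\paragraph{Assumptions on the material tensors.}
The density $\rho>0$ and the matrix $\BB\in\R^{d\times d}_{\rm sym}$ are constant. The tensors
$\CC(z)$ and $\DD(z,\theta)$ are symmetric linear maps on $\R^{d\times d}_{\rm sym}$, continuous in
$(z,\theta)\in[0,1]\times[0,\infty)$. For all symmetric $A$, with positive constants,
\begin{equation}\label{aCD}
c_\CC|A|^2\le\CC(z)A:A\le C_\CC|A|^2,\qquad c_\DD|A|^2\le\DD(z,\theta)A:A\le C_\DD|A|^2,
\end{equation}
and $z\mapsto\CC(z)A:A$ is nondecreasing. We put $\bar c:=|\BB|^2/(2c_\DD)$.

\paragraph{Assumptions on the damage regularization.}
The function $G:[0,1]\times\R^d\to[0,\infty)$ is continuous, convex in its second argument, and
satisfies $c(|\xi|^q-1)\le G(z,\xi)\le C(|\xi|^q+1)$. It is understood to be $+\infty$ for
$z\notin[0,1]$. The stored energy is
\[
\W(u,z):=\io\tfrac12\CC(z)e(u):e(u)+G(z,\nabla z).
\]
We call $z\in\Z$ \emph{semistable for} $u\in V$ if
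\begin{equation}\label{semi}
\W(u,z)\le\W(u,\tilde z)+\io(z-\tilde z)\qquad\text{for all }\tilde z\in\Z\text{ with }\tilde z\le z.
\end{equation}

\paragraph{Assumptions on the heat conductivity.}
The map $\KK:[0,1]\times[0,\infty)\to\R^{d\times d}_{\rm sym}$ is continuous, and there are
$\kappa\ge0$ and $c_\KK,C_\KK>0$ with
\begin{equation}\label{aK}
c_\KK(1+\theta)^\kappa|\xi|^2\le\KK(z,\theta)\xi\cdot\xi\le C_\KK(1+\theta)^\kappa|\xi|^2.
\end{equation}

\paragraph{Assumptions on the data.}
The volume force and the traction are collected in one functional $f$. We assume
\begin{equation}\label{adata}
\begin{gathered}
u_0\in V,\quad v_0\in L^2(\Om;\R^d),\quad z_0\in\Z\text{ semistable for }u_0,\quad
\theta_0\in L^1(\Om),\quad\theta_0\ge\theta_*>0,\\
f\in H^1(0,T;V^*),\qquad0\le H\in L^1(Q),\qquad0\le h\in L^1((0,T)\times\partial\Om).
\end{gathered}
\end{equation}

\subsection{Weak formulation and existence theorem}

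\begin{defin}[Energetic solution]\label{def}
A triple $(u,z,\theta)$ is an energetic solution of \eqref{pde} if
\begin{gather*}
u\in H^1(0,T;V)\cap C^1([0,T];L^2(\Om;\R^d)),\qquad
z\in L^\infty(0,T;W^{1,q}(\Om))\cap{\rm BV}([0,T];L^1(\Om)),\\
0<\theta\in L^\infty(0,T;L^1(\Om))\cap L^1(0,T;L^2(\Om)\cap W^{1,1}(\Om))
\cap{\rm BV}([0,T];C^1(\overline\Om)^*),
\end{gather*}
$\KK(z,\theta)\nabla\theta\in L^1(Q;\R^d)$, $(u,\dot u,z,\theta)(0)=(u_0,v_0,z_0,\theta_0)$, and the
following conditions hold for every $t\in[0,T]$, where $\sigma:=\DD(z,\theta)e(\dot u)-\theta\BB$:
\begin{itemize}
\item \emph{unidirectionality and semistability}: $z(t)\le z(s)$ for $s\le t$, and $z(t)\in\Z$ is
semistable for $u(t)$;
\item \emph{momentum equation}: for all $\varphi\in L^2(0,T;V)\cap W^{1,1}(0,T;L^2(\Om;\R^d))$,
\begin{equation}\label{mom}
\rho\io\big(\dot u(t)\cdot\varphi(t)-v_0\cdot\varphi(0)\big)
+\int_0^t\!\io\big((\sigma+\CC(z)e(u)):e(\varphi)-\rho\dot u\cdot\dot\varphi\big)
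=\int_0^t\langle f,\varphi\rangle;
\end{equation}
\item \emph{mechanical energy equality}:
\begin{equation}\label{mech}
\tfrac\rho2\|\dot u(t)\|_2^2+\W(u(t),z(t))+\io(z_0-z(t))+\int_0^t\!\io\sigma:e(\dot u)
=\tfrac\rho2\|v_0\|_2^2+\W(u_0,z_0)+\int_0^t\langle f,\dot u\rangle;
\end{equation}
\item \emph{heat equation}: for all $\eta\in C^1(\overline Q)$,
\begin{equation}\label{heat}
\begin{split}
&\langle\theta(t),\eta(t)\rangle-\io\theta_0\eta(0)
+\int_0^t\!\io\big(\KK(z,\theta)\nabla\theta\cdot\nabla\eta-\theta\dot\eta\big)\\
&\quad=\int_0^t\!\io(\sigma:e(\dot u)+H)\eta+\int_0^t\!\ib h\eta
+\Big[\io\big(z_0\eta(0)-z(t)\eta(t)\big)+\int_0^t\!\io z\dot\eta\Big].
\end{split}
\end{equation}
\end{itemize}
The bracket is the integral of $\eta$ against the measure $|\dot z|$. The integrals containing
$\theta\BB$ are iterated integrals: the inner one exists for a.e.\ time, and it is required to be
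integrable in time.
\end{defin}

Adding \eqref{mech} to \eqref{heat} with $\eta=1$ gives the balance of total energy, as an equality
at every time.

\begin{thm}[Existence of energetic solutions]\label{main}
Let the assumptions of Section \ref{s:ass} hold, together with one of the following conditions.
\begin{itemize}
\item[\rm(i)] $\kappa>\kappa_*$, where $\kappa_*:=0$ if $d=2$, $\kappa_*:=1/5$ if $d=3$ and
$\Gamma_{\rm D}=\partial\Om$, and $\kappa_*:=2/9$ otherwise.
\item[\rm(ii)] $d=2$, $\kappa=0$, and for some $\delta>0$
\begin{equation}\label{acrit}
v_0\in H^\delta(\Om;\R^2),\quad\theta_0\in L^{1+\delta}(\Om),\quad
H\in L^2(0,T;H^1(\Om)^*),\quad h\in L^1(0,T;L^2(\partial\Om)).
\end{equation}
\end{itemize}
Then \eqref{pde} has an energetic solution such that
\begin{equation}\label{extra}
\theta\ge(\bar cT+1/\theta_*)^{-1}\ \text{ a.e.\ in }Q,\qquad
(1+\theta)^{(\kappa+\alpha)/2}\in L^2(0,T;H^1(\Om))\ \text{ for all }\alpha\in(0,1).
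\end{equation}
If $\BB\ne0$, $H\ge H_*>0$, and $\theta_0\ge\sqrt{H_*/\bar c}$, then also
$\theta\ge\sqrt{H_*/\bar c}$. In case {\rm(ii)} there is $p>2$ such that
$\theta\in L^p(0,T;L^2(\Om))$ and $\dot u\in L^p(0,T;V)$.
\end{thm}

\begin{rmk}[Comparison with \cite{LRTT}]
For $\kappa>1$, \eqref{extra} gives $\theta\in L^2(0,T;H^1(\Om))$. Mollification in time then
extends \eqref{heat} to the test functions of \cite{LRTT}, so we obtain solutions exactly in the
sense of that paper. Unless $d=3$ and $\kappa\le1/3$, we have $\theta\in L^2(Q)$, by interpolation
in case (i), and then the iterated integrals are Lebesgue integrals over $Q$. The conditions on $H$
and $h$ in \eqref{acrit} are those of \cite{LRTT}. In case (ii), $\theta\in L^2(Q)$ cannot be
expected for all $\theta_0\in L^1(\Om)$, since for the linear heat equation it forces
$\theta_0\in H^1(\Om)^*$.
\end{rmk}

\begin{rmk}[The system without damage]
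The datum $z_0=0$ is semistable and forces $z\equiv0$. Hence case (ii), with constant tensors,
gives global weak solutions of the planar Kelvin--Voigt system with constant heat capacity
considered in \cite{Win}, for data of any size.
\end{rmk}

\begin{rmk}[On the exponent $1/5$]
Let $d=3$, $\BB=I$, $0\le\kappa<1/3$, and $a:=\frac{1+\kappa}{1-\kappa}$. With $\hat x:=x/|x|$ put
\[
v:=|x|^{-a}\hat x,\qquad\theta:=|x|^{-a-1},\qquad
\sigma:=k(a+1)\theta\big(\hat x\otimes\hat x+\tfrac{1-a}2(I-\hat x\otimes\hat x)\big).
\]
For $x\neq0$ we have $\dv\sigma=0$ and $\sigma v+k\theta^\kappa\nabla\theta=0$, whence
$-\dv(k\theta^\kappa\nabla\theta)=\sigma:e(v)$. For small $k>0$ we also have
$(\sigma+\theta I):e(v)\ge c\theta^2$, so that $\sigma=\DD(x)e(v)-\theta I$ with a bounded,
uniformly positive $\DD(x)$. This steady state has infinite dissipation near $0$, and its energy is
locally finite exactly when $\kappa<1/5$. It has no elastic stress and is not a counterexample for
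\eqref{pde}. It only suggests that below $1/5$ one must use more structure than we do.
\end{rmk}

\section{Time-discretization}\label{s:disc}

\subsection{The semi-discrete scheme}

Only the damage variable is discretized, so that the chain rule remains available for $\dot u$ and
$\theta$. Let $n$ be large, $t^k:=kT/n$, and $z^{-1}:=z^0:=z_0$. Let
$\mathcal T_n(s):=\min\{s_+,n\}$, $H_n:=\mathcal T_n(H)$, and $h_n:=\mathcal T_n(h)$. We start from
$(u_n,\dot u_n,\theta_n)(0)=(u_0,v_0,\mathcal T_n(\theta_0))$. On $[t^k,t^{k+1})$ we set
$z_n:=z^k$ and $r_n:=\frac nT(z^{k-1}-z^k)$, and we solve
\begin{subequations}\label{scheme}
\begin{align}
\rho\langle\dot v_n,\varphi\rangle+\io(\sigma_n+\CC(z_n)e(u_n)):e(\varphi)
&=\langle f,\varphi\rangle,\label{dmom}\\
\langle\dot\theta_n,\eta\rangle+\io\KK_n\nabla\theta_n\cdot\nabla\eta
&=\io\big(\min\{S_n,n^3\}+r_n+H_n\big)\eta+\ib h_n\eta\label{dheat}
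\end{align}
for all $\varphi\in V$ and $\eta\in H^1(\Om)$. Here $v_n:=\dot u_n$, $\DD_n:=\DD(z_n,\theta_n)$,
$\KK_n:=\KK(z_n,\theta_n)$, and
\[
\vartheta_n:=\mathcal T_n(\theta_n),\qquad\sigma_n:=\DD_ne(v_n)-\vartheta_n\BB,\qquad
S_n:=\sigma_n:e(v_n).
\]
Then we choose
\begin{equation}\label{dz}
z^{k+1}\in\operatorname{argmin}\Big\{\W(u_n(t^{k+1}),z)+\io(z^k-z):z\in\Z,\ z\le z^k\Big\}.
\end{equation}
\end{subequations}
Finally we put $z_n(T):=z^n$ and $\hat z_n(t):=z_0-\int_0^tr_n$. By construction
\begin{equation}\label{rn}
r_n\ge0,\qquad\int_0^Tr_n\,dt\le1\ \text{ a.e.\ in }\Om,\qquad z_n\le\hat z_n,\qquad
\|\hat z_n-z_n\|_{L^1(Q)}\le C/n,
\end{equation}
and by Young's inequality
\begin{equation}\label{Slow}
S_n\ge\tfrac{c_\DD}2|e(v_n)|^2-\bar c\,\vartheta_n^2.
\end{equation}

\begin{prop}\label{p:exist}
The scheme has a solution with $v_n\in L^2(0,T;V)\cap H^1(0,T;V^*)$ and
$\theta_n\in L^\infty(Q)\cap L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)^*)$. For large $n$, $\theta_n$
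obeys the lower bounds in Theorem \ref{main}. Each $z^k$ is semistable for $u_n(t^k)$, and for all
$t\in[0,T]$
\begin{equation}\label{dmech}
\tfrac\rho2\|v_n(t)\|_2^2+\W(u_n(t),z_n(t))+\io(z_0-z_n(t))+\int_0^t\!\io S_n
\le\tfrac\rho2\|v_0\|_2^2+\W(u_0,z_0)+\int_0^t\langle f,v_n\rangle.
\end{equation}
\end{prop}

\begin{proof}
{\bf Existence.} Problem \eqref{dz} is solved by the direct method. For
\eqref{dmom}--\eqref{dheat}, let $\bar\theta\in L^2((t^k,t^{k+1})\times\Om)$ and $J\ge n$. Replace
$\theta_n$ by $\mathcal T_J(\bar\theta)$ in $\DD_n$, $\KK_n$, and $\vartheta_n$. Then \eqref{dmom}
is linear and uniquely solvable. By the energy estimate for differences and dominated convergence,
its velocity depends continuously in $L^2(t^k,t^{k+1};V)$ on $\bar\theta$. Next, \eqref{dheat} is
linear, and by \eqref{Slow} its sources are bounded by a constant $C_n$. Its solution $\theta$
depends continuously on $\bar\theta$ and stays in a fixed bounded subset of
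$L^2(H^1)\cap H^1((H^1)^*)$. Schauder's theorem gives a fixed point.

For $j\ge\|\theta(t^k)\|_\infty$, test with $\pm(\pm\theta-j)_+$. The trace inequality in
$W^{1,1}(\Om)$ and the parabolic Sobolev inequality give, on the space-time cylinder,
\[
\|(\pm\theta-j)_+\|_{L^{2+4/d}}\le C_n|\{\pm\theta>j\}|^{1/2}.
\]
Only the lower bound $c_\KK$ of the conductivity is used, so $C_n$ does not depend on $J$. By
Stampacchia's lemma, $|\theta|$ is bounded independently of $J$. We take $J$ above this bound.

{\bf Positivity.} Let $\underline\theta(t):=(\bar ct+1/\theta_*)^{-1}$. Where
$\theta<\underline\theta$, \eqref{Slow} gives
$\min\{S_n,n^3\}\ge-\bar c\,\underline\theta^2=\underline\theta'$. Testing with
$(\underline\theta-\theta)_+$ shows, inductively in $k$, that $\theta\ge\underline\theta$. In
particular $\mathcal T_J(\theta)=\theta$. The second lower bound follows in the same way with
$\underline\theta:=\sqrt{H_*/\bar c}$, because $H_n\ge H_*$ for large $n$.

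{\bf Semistability and energy.} Semistability follows from \eqref{dz} for $k\ge1$ and is assumed
for $k=0$. To obtain \eqref{dmech}, test \eqref{dmom} with $v_n$ between the nodes, compare
$z^{k+1}$ with $z^k$ in \eqref{dz}, and sum.
\end{proof}

\subsection{A priori estimates}

Add \eqref{dmech} to the time integral of \eqref{dheat} with $\eta=1$, and use
$\min\{S_n,n^3\}\le S_n$ and $z_n\le\hat z_n$. Integrate $\int_0^t\langle f,v_n\rangle$ by parts in
time. Gronwall's lemma then gives, for all $n$ and $t$,
\begin{equation}\label{basic}
\|v_n(t)\|_2+\|u_n(t)\|_V+\|z_n(t)\|_{W^{1,q}}+\Big|\int_0^t\langle f,v_n\rangle\Big|\le C,\qquad
\|\theta_n(t)\|_1\le m_0,
\end{equation}
with $m_0$ depending only on the data. In the critical case we need one more bound, which is proved
in Section \ref{s:crit} from \eqref{scheme}--\eqref{Slow} and \eqref{basic}.

\begin{prop}\label{p:crit}
In case {\rm(ii)} there is $p>2$ such that
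$\|\theta_n\|_{L^p(0,T;L^2)}+\|v_n\|_{L^p(0,T;V)}\le C$.
\end{prop}

For $\alpha\in(0,1)$ we shall use the convex function given by $\Phi(s):=0$ for $s\le0$ and
\begin{equation}\label{Phi}
\Phi(s):=s-\tfrac1\alpha\big((1+s)^\alpha-1\big),\qquad\Phi'(s)=1-(1+s)^{\alpha-1},\qquad
\Phi''(s)=(1-\alpha)(1+s)^{\alpha-2}
\end{equation}
for $s>0$. Note that $0\le\Phi'\le1$, and that $0\le\Phi(s)\le\min\{s,s^2\}$ for $s\ge0$.

\begin{prop}[Dissipation estimates]\label{p:apriori}
Under the assumptions of Theorem \ref{main}, the functions $v_n$ and
$y_{n,\alpha}:=(1+\theta_n)^{(\kappa+\alpha)/2}$ satisfy
\begin{equation}\label{diss}
\|v_n\|_{L^2(0,T;V)}\le C,\qquad\|y_{n,\alpha}\|_{L^2(0,T;H^1)}\le C_\alpha\quad
\text{for all }\alpha\in(0,1).
\end{equation}
Moreover, there are $\lambda\in(0,1)$ and functions $a_n\ge1$, bounded in $L^1(0,T)$, such that for
a.e.\ $t$ and all $K>0$
\begin{equation}\label{power}
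\Big|\io\vartheta_n(t)\BB:e(\varphi)\Big|\le C_K\big(a_n(t)+\|\varphi\|_V^2\big)^\lambda
\qquad\text{for all }\varphi\in V\text{ with }\|\varphi\|_2\le K.
\end{equation}
\end{prop}

\begin{proof}
For $F:[0,\infty)\to\R$ with $F(0)=0$ and Lipschitz constant at most $2$, put
$W_F(\varphi):=\io F(\theta_n)\BB:e(\varphi)$. Both $F_1:=\mathcal T_n$ and
$F_2:=\Phi'\,\mathcal T_n$ are of this kind.

{\bf Step 1: reduction to the thermal power.} By \eqref{dmech} and \eqref{basic},
$c_\DD\int_0^T\|v_n\|_V^2\le C+\int_0^T|W_{F_1}(v_n)|$. Testing \eqref{dheat} with
$\Phi'(\theta_n)$ gives
\[
\int_Q\Phi''(\theta_n)\KK_n\nabla\theta_n\cdot\nabla\theta_n
\le C+C_\DD\int_0^T\|v_n\|_V^2+\int_0^T|W_{F_2}(v_n)|.
\]
The left-hand side controls $\int_Q|\nabla y_{n,\alpha}|^2$. By \eqref{basic},
$y_{n,\alpha}(t)\le C$ on at least half of $\Om$, so Poincar\'e's inequality yields
\begin{equation}\label{reduce}
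\int_0^T\big(\|v_n\|_V^2+\|y_{n,\alpha}\|_{H^1}^2\big)
\le C_\alpha\Big(1+\int_0^T\big(|W_{F_1}(v_n)|+|W_{F_2}(v_n)|\big)\Big).
\end{equation}

{\bf Step 2: case (ii).} Here $|W_F(\varphi)|\le C\|\theta_n\|_2\|\varphi\|_V$. Thus every $W_F$
obeys the bound in \eqref{power}, with $a_n:=1+\|\theta_n\|_2^p$ and $\lambda:=\frac1p+\frac12$. All
assertions follow from Proposition \ref{p:crit} and \eqref{reduce}.

{\bf Step 3: case (i).} Choose $\alpha_0\in(0,1)$ and $b\in(1,2)$ with
$1+\kappa_*<2/b\le\kappa+\alpha_0$, and let $y:=(1+\theta_n)^{1/b}$. Then $\|y\|_b\le C$ and
$\|y\|_{H^1}\le\|y_{n,\alpha_0}\|_{H^1}$. We claim that, for $\|\varphi\|_2\le K$, the quantity
$|W_F(\varphi)|$ is bounded by a sum of terms $C_K\|y\|_{H^1}^i\|\varphi\|_V^j$ with $i,j\geq0$ and
$i+j<2$.

If $d=2$, the Gagliardo--Nirenberg inequality $\|y\|_{2b}^2\le C\|y\|_b\|y\|_{H^1}$ gives
$|W_F(\varphi)|\le C\|y\|_{H^1}^{b/2}\|\varphi\|_V$, as claimed.

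If $d=3$, we integrate by parts and obtain
\[
|W_F(\varphi)|\le C\io y^{b-1}|\nabla y||\varphi|+C\ib y^b|\varphi|=:I_1+I_2.
\]
H\"older's inequality and interpolation of $\varphi$ between $L^2$ and $L^6$ give
\[
I_1\le C\|\nabla y\|_2\|y\|_6^{b-1}\|\varphi\|_{6/(4-b)}\le C_K\|y\|_{H^1}^b\|\varphi\|_V^{(b-1)/2}.
\]
The total degree is less than $2$ when $b<5/3$, that is, when $2/b>1+\frac15$. If
$\Gamma_{\rm D}=\partial\Om$, then $I_2=0$. Otherwise let $\mu:=(3b-2)/(6-b)\in(0,1)$, so that
$4b-2=(1-\mu)b+6\mu$. The trace inequality in $W^{1,1}(\Om)$ gives
\[
\ib y^{2b}\le C\|y\|_{H^1}\Big(\io y^{4b-2}\Big)^{1/2}\le C\|y\|_{H^1}^{1+3\mu},\qquad
\ib|\varphi|^2\le C_K\|\varphi\|_V.
\]
Hence $I_2\le C_K\|y\|_{H^1}^{(1+3\mu)/2}\|\varphi\|_V^{1/2}$. The total degree is less than $2$
when $\mu<2/3$. This means $b<18/11$, that is, $2/b>1+\frac29$. The claim is proved.

Consequently every $W_F$ obeys the bound in \eqref{power}, with
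$a_n:=1+\|y_{n,\alpha_0}\|_{H^1}^2$ and some $\lambda<1$. For $\alpha=\alpha_0$ the left-hand side
of \eqref{reduce} is finite, and the right-hand side grows sublinearly with it. So it is bounded
uniformly in $n$. A second application of \eqref{reduce} covers all $\alpha$.
\end{proof}

\section{The a priori estimate in the critical case}\label{s:crit}

In this section we prove Proposition \ref{p:crit}. We assume (ii), without loss of generality with
$\delta<1/2$, and we drop the index $n$ from $u_n,v_n,\theta_n,\vartheta_n,\sigma_n,S_n$. No constant
depends on $n$.

\subsection{Linear estimates}

We regard $\KK_n$ as a given measurable, bounded, uniformly elliptic matrix. Let $U(t,s)$ be the
evolution operator of $\partial_t-\dv(\KK_n\nabla\,\cdot\,)$ with zero flux on $\partial\Om$. By the
Gaussian upper bound of Daners \cite{Dan}, $U(t,s)$ has a kernel $\Gamma$ with
\[
0\le\Gamma(t,x;s,y)\le g_{t-s}(x-y),\qquad g_\ell(x):=C\ell^{-1}e^{-c|x|^2/\ell},
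\qquad0\le s<t\le T,
\]
where $c$ and $C$ depend only on $\Om$, $T$, $c_\KK$, and $C_\KK$. In particular
\begin{equation}\label{smooth}
\|U(t,s)\psi\|_2\le C(t-s)^{1/2-1/r}\|\psi\|_r\qquad\text{for }1\le r\le2.
\end{equation}
Let $w,w_H,w_h\ge0$ solve this linear heat equation with zero initial value and with, respectively,
the source $r_n$, the source $H_n$, and the boundary flux $h_n$.

\begin{lemma}\label{l:lin}
There is $p\in(2,3)$ such that
\begin{gather}
\|w\|_{L^\infty(0,T;L^2)}+\|w_H+w_h\|_{L^p(0,T;L^2)}+\|U(\cdot,0)\theta(0)\|_{L^p(0,T;L^2)}\le C,
\label{west}\\
\|v\|_{L^p(0,T;V)}\le C_1\big(1+\|\theta\|_{L^p(0,T;L^2)}\big).\label{maxreg}
\end{gather}
\end{lemma}

\begin{proof}
Let $0\le\psi\in L^2(\Om)$, extended by zero, and let $\mathcal M\psi$ be its Hardy--Littlewood
maximal function. Then $0\le U(t,s)^*\psi\le g_{t-s}*\psi\le C\mathcal M\psi$. By \eqref{rn},
\[
\io w(t)\psi=\int_0^t\!\io r_n(s)\,U(t,s)^*\psi\,dx\,ds\le C\io\mathcal M\psi\le C\|\psi\|_2.
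\]
The multiplicative trace inequality gives
$\|g_\ell*\psi\|_{L^2(\partial\Om)}\le C\ell^{-1/4}\|\psi\|_2$. The same duality therefore yields
$\|w_h(t)\|_2\le C\int_0^t(t-s)^{-1/4}\|h(s)\|_{L^2(\partial\Om)}\,ds$, which is bounded in
$L^3(0,T)$. Since $H_n\le H$, the energy estimate bounds $w_H$ in $L^\infty(0,T;L^2)$. The last
term in \eqref{west} is bounded for $p$ close to $2$, by \eqref{smooth} with $r=1+\delta$.

For \eqref{maxreg} we use a perturbation argument in the manner of Gr\"oger \cite{Gro}, in the time
variable only. Let $A(t),A_0:V\to V^*$ be given by the forms $\io\DD_ne(\cdot):e(\cdot)$ and
$C_\DD\io e(\cdot):e(\cdot)$. Then $\|A_0-A(t)\|\le C_\DD-c_\DD$. Let $\mathcal SF$ be the solution
of $\rho\dot y+A_0y=F$ with $y(0)=0$. The operator $\mathcal S:L^p(0,T;V^*)\to L^p(0,T;V)$ has norm
at most $1/C_\DD$ for $p=2$. It is bounded for $p=4$, because generators of analytic semigroups on
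Hilbert spaces have maximal $L^p$-regularity \cite{dS}. By the Riesz--Thorin theorem,
$\mathcal S(A_0-A)$ is a strict contraction on $L^p(0,T;V)$ for all $p\ge2$ close to $2$, uniformly
in $n$. Now \eqref{dmom} reads
\[
v=\mathcal S(A_0-A)v+\mathcal SF+e^{-tA_0/\rho}v_0,\qquad
\|F(t)\|_{V^*}\le C(1+\|\theta(t)\|_2),
\]
where we used \eqref{basic}. Since $H^\delta=[L^2,H^1_0]_\delta\subset[L^2,V]_\delta$, we have
$\|e^{-tA_0/\rho}v_0\|_V\le Ct^{(\delta-1)/2}$, which lies in $L^p(0,T)$ for $p$ close to $2$. The
Neumann series gives \eqref{maxreg}.
\end{proof}

\subsection{A monotonicity formula}

The constant in the next inequality is small for small $\alpha$, and this is what allows large
data. The lemma is related to Trudinger's inequality \cite{Tru}; we give a direct proof.

\begin{lemma}\label{l:GN}
Let $N\ge2$ be an integer and $\alpha=1/N$. Let $0\le\omega\in H^1(\Om)$ satisfy
$m:=\|\omega\|_1\le|\Om|/2$. Then, with $C_\Om$ depending only on $\Om$,
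\[
\io\omega^2(1+\omega)^{\alpha-1}\le C_\Om\,\alpha\,m\io(1+\omega)^{\alpha-2}|\nabla\omega|^2
+4^N\io\min\{\omega,1\}^2.
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. In this proof $C$ depends only on $\Om$. For $k\ge0$ put
\[
\mu_k:=|\{\omega>2^k\}|,\qquad b_k:=2^k\mu_k/m,\qquad
d_k:=\int_{\{2^k<\omega<2^{k+1}\}}\omega^{-2}|\nabla\omega|^2.
\]
Then $b_k\le1$ and $\sum_kb_k\le2$. The function $\psi:=\min\{(2^{-k}\omega-1)_+,1\}$ vanishes on
at least half of $\Om$. The Sobolev--Poincar\'e inequality gives
$\mu_{k+1}\le\|\psi\|_2^2\le C\|\nabla\psi\|_1^2\le C\mu_kd_k$, so $b_{k+1}\le Cd_kb_k$. We iterate
$N$ times and compare the geometric and arithmetic means:
\[
b_k^{1/N}\le\frac CN\sum_{j=k-N}^{k-1}d_j\qquad\text{for }k\ge N.
\]
For $i\ge1$ let $B_i:=\sum_{iN\le k<(i+1)N}b_k$, and pick $k$ in this range with $B_i\le Nb_k$.
Since $B_i\le2$ and $N^{1/N}\le2$,
\[
B_i\le2B_i^{1/N}\le4b_k^{1/N}\le C\alpha\sum_{(i-1)N\le j<(i+1)N}d_j.
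\]
Each $j$ occurs for at most two values of $i$, and for these $2^i\le2\cdot2^{j\alpha}$. Hence
\[
\int_{\{\omega>2^N\}}\omega^{1+\alpha}\le4m\sum_{k\ge N}2^{k\alpha}b_k\le8m\sum_{i\ge1}2^iB_i
\le C\alpha m\sum_{j\ge0}2^{j\alpha}d_j\le C\alpha m\io(1+\omega)^{\alpha-2}|\nabla\omega|^2.
\]
On $\{\omega\le2^N\}$ we use $\omega^2\le4^N\min\{\omega,1\}^2$.
\end{proof}

We remove the heat produced by damage by setting $\Theta:=(\theta-w)_+$. Thus
$\Theta\le\theta\le\Theta+w$. Given $t_*>0$, and with constants $\alpha$ and $L$ to be fixed now, we
define for $t<t_*$
\begin{gather*}
M(t):=\frac1{L(t_*-t)},\qquad\omega:=\frac\Theta M,\qquad
\mathcal F:=\frac\rho2\|v\|_2^2+M\io\Phi(\omega),\\
P:=\io(1+\omega)^{\alpha-1}\big(|e(v)|^2+M^2\omega^2\big),\qquad
R:=1+\|v\|_V+\|H\|_1+\|h\|_{L^1(\partial\Om)}.
\end{gather*}
By \eqref{basic} we have $0\le\mathcal F\le C$.

\begin{prop}[Monotonicity formula]\label{p:mono}
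There are $\alpha\in(0,\frac12]$, $L>0$, $M_*\ge1$, and $C$, all independent of $n$ and $t_*$, such
that
\begin{equation}\label{mono}
\frac{d\mathcal F}{dt}+\frac{c_\DD}2P\le CR\qquad
\text{for a.e.\ }t\in(0,T)\text{ with }t<t_*\text{ and }M(t)\ge M_*.
\end{equation}
\end{prop}

\begin{proof}
The function $\theta-w$ solves \eqref{dheat} without the source $r_n$, and $\dot M=LM^2$. For
$\alpha\le\frac12$ we have $\Phi''\ge\frac18$ on $(0,1)$, and so
$s\Phi'(s)-\Phi(s)\ge\frac1{16}\min\{s,1\}^2$ for $s\ge0$. Testing with $\Phi'(\omega)\in[0,1]$ and
using the chain rule, we obtain
\[
\frac d{dt}\Big(M\io\Phi(\omega)\Big)\le\io\Phi'(\omega)S
-\frac{c_\KK}2M\io(1+\omega)^{\alpha-2}|\nabla\omega|^2-\frac{LM^2}{16}\io\min\{\omega,1\}^2+R.
\]
By \eqref{dmom} and \eqref{basic}, $\frac d{dt}\frac\rho2\|v\|_2^2\le-\io S+CR$. In the sum of
these two inequalities, $S$ carries the weight $-(1+\omega)^{\alpha-1}$. From \eqref{Slow},
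$\vartheta^2\le2M^2\omega^2+2w^2$, and \eqref{west} we get
\[
-\io(1+\omega)^{\alpha-1}S\le-\frac{c_\DD}2P+c_0M^2\io\omega^2(1+\omega)^{\alpha-1}+C,
\qquad c_0:=2\bar c+\frac{c_\DD}2.
\]
Let $M_*:=\max\{1,2m_0/|\Om|\}$. For $M\ge M_*$ we have $\|\omega\|_1\le m_0/M\le|\Om|/2$, so Lemma
\ref{l:GN} bounds the term with $c_0$ by
\[
c_0C_\Om\,\alpha\,m_0\,M\io(1+\omega)^{\alpha-2}|\nabla\omega|^2+4^Nc_0M^2\io\min\{\omega,1\}^2.
\]
It is absorbed if we choose $\alpha=1/N$ with $c_0C_\Om\alpha m_0\le c_\KK/2$, and then
$L:=16\cdot4^Nc_0$.
\end{proof}

For the rest of this section $\alpha$, $L$, and $M_*$ are fixed. We record what $P$ controls when
$M\ge M_*$. Since $\Phi(s)\le2s^2/(1+s)$,
\begin{equation}\label{P1}
M\io\Phi(\omega)\le2P/M.
\end{equation}
Let $Z:=|e(v)|+M\omega$. H\"older's inequality and $\int_{\{\omega>1\}}(1+\omega)\le2m_0/M$ give
\begin{equation}\label{P2}
\|Z1_{\{\omega\le1\}}\|_2\le CP^{1/2},\qquad
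\|Z1_{\{\omega>1\}}\|_r\le CM^{1/2-1/r}P^{1/2}\quad\text{for }1\le r\le\tfrac2{2-\alpha}.
\end{equation}
We have $|\sigma|\le C(Z+w)$. So \eqref{dmom} and \eqref{P2} with $r=1$ imply, for every Lipschitz
field $\varphi=\varphi(x)$ that vanishes on $\partial\Om$,
\begin{equation}\label{P3}
\Big|\frac d{dt}\io v\cdot\varphi\Big|
\le C(1+P^{1/2})\big(\|\nabla\varphi\|_2+M^{-1/2}\|\nabla\varphi\|_\infty\big).
\end{equation}

\subsection{Absence of concentration}

The next lemma will show that, when $P/M$ is small, the velocity is close to a test field that
varies on the length scale $M^{-1/2}$.

\begin{lemma}\label{l:approx}
Let $r\in(1,2)$ and $\ell,\eps\in(0,1]$. Let $v\in H^1(\Om;\R^2)$ satisfy $\|v\|_2\le K$ and
$e(v)=E_1+E_2$. Then there is a Lipschitz field $\varphi$, vanishing on $\partial\Om$, with
\[
\|v-\varphi\|_2\le C\big(\eps^{1/2}+\ell+\ell\|E_1\|_2+\ell^{2-2/r}\|E_2\|_r\big),\qquad
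\|\nabla\varphi\|_2+\ell\|\nabla\varphi\|_\infty\le\frac C{\eps\ell},
\]
where $C$ depends only on $\Om$, $r$, and $K$.
\end{lemma}

\begin{proof}
The rotation $\beta:=\frac12(\partial_1v_2-\partial_2v_1)$ satisfies
$\partial_k\beta=\partial_1e_{2k}(v)-\partial_2e_{1k}(v)$. Bogovski\u\i's operator $\mathcal B$ is a
linear right inverse of the divergence, bounded from mean-free $L^s(\Om)$ to $W^{1,s}_0(\Om;\R^2)$
for every $s\in(1,\infty)$; see \cite[Section III.3]{Gal}. Test the identity for $\nabla\beta$ with
$\mathcal B\psi$. This shows that $\beta$ minus its mean is the image of $e(v)$ under a linear
operator that is bounded on both $L^2$ and $L^r$. By Korn's inequality in $W^{1,r}$, the mean of
$\beta$ is at most $C(K+\|e(v)\|_r)$ in modulus. Hence
\[
|\nabla v|\le G_1+G_2,\qquad\|G_1\|_2\le C(1+\|E_1\|_2),\qquad\|G_2\|_r\le C\|E_2\|_r.
\]
Extend $v$ to $\R^2$ by a partition of unity and bi-Lipschitz reflections. The extension is bounded
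by $C$ in $L^2(\R^2)$. Its gradient is dominated pointwise by finitely many reflected copies of
$C(|\nabla v|+|v|)$, so it has a decomposition with the same bounds.

Let $v_\ell$ be the mollification of $v$ at scale $\ell$. Then $|v-v_\ell|\le k_\ell*|\nabla v|$,
where $k_\ell(x):=C|x|^{-1}1_{\{|x|<\ell\}}$. Young's convolution inequality applies because $r>1$,
and gives
\[
\|v-v_\ell\|_2\le C\big(\ell\|G_1\|_2+\ell^{2-2/r}\|G_2\|_r\big).
\]
Put $\varphi:=\min\{1,\dist(\cdot,\partial\Om)/(\eps\ell)\}\,v_\ell$. The layer
$\{\dist(\cdot,\partial\Om)<\eps\ell\}$ meets each disc of radius $\ell$ in a set of measure at most
$C\eps\ell^2$. Since $|v_\ell(x)|^2\le C\ell^{-2}\int_{B_\ell(x)}|v|^2$, Fubini's theorem gives
$\|v_\ell-\varphi\|_2^2\le C\eps$. The bounds on $\nabla\varphi$ follow from
$\|v_\ell\|_2+\ell\|\nabla v_\ell\|_2+\ell\|v_\ell\|_\infty+\ell^2\|\nabla v_\ell\|_\infty\le C$.
\end{proof}

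\begin{prop}\label{p:noconc}
For every $\eps\in(0,1)$ there are $\tau_\eps,\Lambda_\eps>0$, independent of $n$, with the
following property. If $0<\tau\le\tau_\eps$ and
\begin{equation}\label{short}
\int_I\|v\|_V\,dt\le\eps\qquad\text{for every interval }I\subset(0,T)\text{ with }|I|\le\tau,
\end{equation}
then, with $C$ independent of $\eps$, $\tau$, and $n$,
\[
\io\big(\Theta(t_1)-\Lambda_\eps/\tau\big)_+\le C\eps\qquad\text{for all }t_1\in[0,T].
\]
\end{prop}

\begin{proof}
Put $\gamma:=\exp(-\eps^{-4})$ and $\Lambda_\eps:=3/(L\gamma)$. Take
$\tau_\eps\le\min\{\eps^4,1/(LM_*)\}$ so small that \eqref{short} implies $\int_IR\le2\eps$ for
$|I|\le\tau$. We shall reduce $\tau_\eps$ once more in Step 2.

{\bf Step 1: a relative energy inequality.} Suppose that $0\le t_0\le t_1<t_*$, $t_1-t_0\le\tau$,
and $M(t_0)\ge M_*$. Then \eqref{mono} gives
\begin{equation}\label{intP}
\int_{t_0}^{t_1}P\le C,\qquad\mathcal F(t_1)\le\mathcal F(t_0)+C\eps.
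\end{equation}
For any $\varphi$ we have
$\|v(t_0)\|_2^2-\|v(t_1)\|_2^2\le\|v(t_0)-\varphi\|_2^2+2\io(v(t_0)-v(t_1))\cdot\varphi$. Also
$\Phi(s)\ge\frac12(s-3)_+$, because $\Phi'\ge\frac12$ on $[3,\infty)$. Since $M$ is increasing,
\eqref{intP} and \eqref{P3} yield, for every Lipschitz $\varphi$ vanishing on $\partial\Om$,
\begin{equation}\label{rel}
\begin{split}
\frac12\io\big(\Theta(t_1)-3M(t_1)\big)_+
&\le C\eps+M(t_0)\io\Phi(\omega(t_0))+\frac\rho2\|v(t_0)-\varphi\|_2^2\\
&\quad+C\big(\|\nabla\varphi\|_2+M(t_0)^{-1/2}\|\nabla\varphi\|_\infty\big)\int_{t_0}^{t_1}(1+P^{1/2}).
\end{split}
\end{equation}
It remains to choose $t_*$, $t_0$, and $\varphi$ so that the right-hand side is at most $C\eps$ and
$3M(t_1)\le\Lambda_\eps/\tau$.

{\bf Step 2: the case $t_1\le\tau$.} By dominated convergence there is $M_0\ge M_*$ with
$M_0\io\Phi(\theta_0/M_0)\le\eps$. Choose $\varphi\in C_c^\infty(\Om;\R^2)$ with
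$\|v_0-\varphi\|_2^2\le\eps$. Both choices depend only on $\eps$ and the data. Let $t_0:=0$ and
$t_*:=1/(LM_0)$, and require $\tau_\eps\le t_*/2$. Then $M(0)=M_0$ and
$3M(t_1)\le3/(L\tau)\le\Lambda_\eps/\tau$. By \eqref{intP}, the last term in \eqref{rel} is at most
$C_\eps\tau^{1/2}$. This is at most $\eps$ if $\tau_\eps$ is small enough.

{\bf Step 3: the case $t_1>\tau$.} Let $t_*:=t_1+\gamma\tau$, so that
$3M(t_1)=\Lambda_\eps/\tau$. The interval $I:=(t_*-\tau,t_1)$ lies in $(0,T)$ and has length less
than $\tau$. On it $M\ge M_*$, so $\int_IP\le C$. For $t\in I$ put
\[
\bar P(t):=\Big(\frac1{t_*-t}\int_t^{t_1}P^{1/2}\Big)^2.
\]
Hardy's inequality gives $\int_I\bar P\le4\int_IP\le C$. On the other hand
$\int_I(t_*-t)^{-1}dt=\eps^{-4}$. Hence there is $t_0\in I$ with $v(t_0)\in V$ and
\[
(t_*-t_0)\big(P(t_0)+\bar P(t_0)\big)\le C\eps^4.
\]
Let $\ell:=M(t_0)^{-1/2}=(L(t_*-t_0))^{1/2}\le1$. Since $t_*-t_0\le\tau\le\eps^4$, we obtain
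\begin{equation}\label{good}
\ell\big(1+P(t_0)^{1/2}\big)\le C\eps^2,\qquad\frac1\ell\int_{t_0}^{t_1}(1+P^{1/2})\le C\eps^2.
\end{equation}
By \eqref{P1}, $M(t_0)\io\Phi(\omega(t_0))\le C\eps^4$. Apply Lemma \ref{l:approx} to $v(t_0)$ with
$r=2/(2-\alpha)$, splitting $e(v(t_0))$ according to whether $\omega(t_0)\le1$ or $\omega(t_0)>1$. By
\eqref{P2},
\[
\ell\|E_1\|_2+\ell^{2-2/r}\|E_2\|_r\le C\ell P(t_0)^{1/2}.
\]
So \eqref{good} gives $\|v(t_0)-\varphi\|_2^2\le C\eps$. The last term in \eqref{rel} is at most
$C(\eps\ell)^{-1}\cdot\ell\eps^2=C\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{p:crit}}

Let $p$ be as in Lemma \ref{l:lin}, and let $p':=p/(p-1)<2$. The number
$X:=1+\|\theta\|_{L^p(0,T;L^2)}$ is finite, because $\theta$ is bounded for each $n$. Fix
$\eps\in(0,1)$. By \eqref{maxreg} and H\"older's inequality, \eqref{short} holds for
$\tau:=\min\{\tau_\eps,(\eps/(C_1X))^{p'}\}$. With $\bar M:=\Lambda_\eps/\tau\le C_\eps X^{p'}$,
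Proposition \ref{p:noconc} and \eqref{basic} give, at every time,
\begin{equation}\label{split}
\|(\Theta-\bar M)_+\|_1\le C\eps,\qquad\|\min\{\Theta,\bar M\}\|_2\le(m_0\bar M)^{1/2}.
\end{equation}

We now use Hedberg's device \cite{Hed} of optimizing a splitting point against a maximal function.
Let $S^*(t):=\sup_{0<\ell\le t}\frac1\ell\int_{t-\ell}^t\|S\|_1$. We have
$\|S\|_1\le C(\|v\|_V^2+\|\theta\|_2^2)$ and $p/2>1$. So the maximal theorem and \eqref{maxreg} give
\begin{equation}\label{Sstar}
\|S^*\|_{L^{p/2}(0,T)}\le CX^2.
\end{equation}
Put $\bar w:=w+w_H+w_h$. Duhamel's formula for $\theta-\bar w$ and the positivity of $U$ show that,
for $0<\ell\le t$,
\[
0\le\theta(t)\le\bar w(t)+U(t,t-\ell)\Theta(t-\ell)+\int_{t-\ell}^tU(t,s)|S(s)|\,ds.
\]
By \eqref{smooth} and a dyadic decomposition of $(t-\ell,t)$, the $L^2$-norm of the integral is at
most $C\ell^{1/2}S^*(t)$. By \eqref{smooth} and \eqref{split}, the $L^2$-norm of the middle term is at
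most $C\bar M^{1/2}+C\eps\ell^{-1/2}$. If $tS^*(t)>\eps$, we take $\ell:=\eps/S^*(t)$. Otherwise we
take $\ell:=t$, in which case the middle term is $U(t,0)\theta(0)$. In both cases, for a.e.\ $t$,
\[
\|\theta(t)\|_2\le\|\bar w(t)\|_2+\|U(t,0)\theta(0)\|_2+C\bar M^{1/2}+C\big(\eps S^*(t)\big)^{1/2}.
\]
Taking the norm in $L^p(0,T)$ and using \eqref{west} and \eqref{Sstar}, we arrive at
\[
X\le C+C_\eps X^{p'/2}+C\eps^{1/2}X,
\]
with $C$ independent of $\eps$. Fix $\eps$ with $C\eps^{1/2}\le\frac12$. Since $p'/2<1$, $X$ is
bounded independently of $n$. The bound for $v$ follows from \eqref{maxreg}. \qed

\section{Passage to the time-continuous limit}\label{s:lim}

We treat cases (i) and (ii) together. The order of the steps is that of \cite{Rou10,LRTT}. The
additional difficulty is that $\theta$ may fail to lie in $L^2(Q)$, and \eqref{power} takes the
place of this property. We shall use Ioffe's theorem \cite{Iof}: the integral of a nonnegative
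Carath\'eodory function is sequentially lower semicontinuous when some of its arguments converge
strongly in $L^1$, the others converge weakly in $L^1$, and it is convex in the latter.

\begin{prop}[Convergence of the approximate solutions]\label{p:conv}
There are a subsequence and a triple $(u,z,\theta)$ such that, with $v:=\dot u$,
\begin{subequations}\label{conv}
\begin{align}
&u_n\wto u\ \text{ in }H^1(0,T;V),\qquad v_n(t)\wto v(t)\ \text{ in }L^2(\Om;\R^d)\text{ for all }t,
\label{cu}\\
&z_n(t)\wto z(t)\ \text{ in }W^{1,q}(\Om)\text{ for all }t,\qquad
z_n,\hat z_n\to z\ \text{ in }L^1(Q)\text{ and a.e.},\label{cz}\\
&\theta_n,\vartheta_n\to\theta\ \text{ in }L^1(0,T;L^2(\Om)),\text{ in }L^2(\Om)
\text{ for a.e.\ }t,\text{ and a.e.\ in }Q,\label{ct}\\
&\KK_n\nabla\theta_n\wto\KK(z,\theta)\nabla\theta\ \text{ in }L^r(Q;\R^d)\text{ for some }r>1.\label{cf}
\end{align}
\end{subequations}
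Moreover, for all $t\in[0,T]$ and $\eta\in C^1(\overline Q)$,
\begin{equation}\label{cp}
\int_0^t\!\io\vartheta_n\BB:e(v_n)\,\eta\to\int_0^t\!\io\theta\BB:e(v)\,\eta.
\end{equation}
\end{prop}

\begin{proof}
{\bf Further bounds.} Use \eqref{diss} with $\alpha=7/8$, and write $y_n:=y_{n,\alpha}$. Since
$\io(1+\theta_n)^{\kappa+\alpha+1/2}\le\|y_n\|_4^2\|1+\theta_n\|_1^{1/2}$, the temperatures are
bounded in $L^{\kappa+11/8}(Q)$. We have
\[
c_\KK|\nabla\theta_n|\le|\KK_n\nabla\theta_n|\le C(1+\theta_n)^{(\kappa+9/8)/2}|\nabla y_n|,
\]
so the gradients and the fluxes are bounded in $L^r(Q)$ for some $r>1$. Next,
$\|\theta_n\|_3^{\kappa+\alpha}\le C\|y_n\|_{H^1}^2$ by the Sobolev embedding; for $d=3$ this uses
$\kappa+\alpha\ge1$. Together with $\|\cdot\|_2\le\|\cdot\|_1^{1/4}\|\cdot\|_3^{3/4}$ this gives
\begin{equation}\label{L3}
\int_0^T\|\theta_n\|_3^{7/8}\le C,\qquad\|\theta_n\|_{L^{7/6}(0,T;L^2)}\le C.
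\end{equation}
For $\eta\in C^1(\overline\Om)$ we have $\eta\,\BB:e(v_n)=\BB:e(\eta v_n)-\BB v_n\cdot\nabla\eta$.
Hence \eqref{basic}, \eqref{diss}, \eqref{power}, and \eqref{L3} imply
\begin{equation}\label{equi}
\Big|\io\vartheta_n\BB:e(v_n)\,\eta\Big|\le b_n(t)\|\eta\|_{C^1(\overline\Om)},\qquad
(b_n)_n\text{ bounded in }L^s(0,T)\text{ for some }s>1.
\end{equation}
Finally, $S_n\le C(|e(v_n)|^2+n^2)$, so for large $n$
\begin{equation}\label{cut}
0\le S_n-\min\{S_n,n^3\}\le\big(C|e(v_n)|^2-n^3/2\big)_+.
\end{equation}

{\bf Displacements and damage.} By \eqref{dmom} and \eqref{L3}, $\dot v_n$ is bounded in
$L^{7/6}(0,T;V^*)$. With \eqref{basic} and \eqref{diss} this gives \eqref{cu}. Helly's selection
principle for the monotone maps $z_n$, together with \eqref{basic} and \eqref{rn}, gives
\eqref{cz}.

{\bf Temperatures.} By \eqref{dheat}, \eqref{equi}, and \eqref{cut}, $\dot\theta_n$ is bounded in
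$L^1(0,T;C^1(\overline\Om)^*)$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim} gives
$\theta_n\to\theta$ in $L^1(Q)$ and a.e., along a subsequence. By \eqref{basic}, \eqref{L3}, and
Fatou's lemma,
\[
\int_0^T\|\theta_n-\theta\|_2\le\Big(\int_0^T\|\theta_n-\theta\|_1^{7/4}\Big)^{1/7}
\Big(\int_0^T\|\theta_n-\theta\|_3^{7/8}\Big)^{6/7}\to0.
\]
As $|\vartheta_n-\theta|\le|\theta_n-\theta|+(\theta-n)_+$, we obtain \eqref{ct}. We have
$\nabla\theta_n\wto\nabla\theta$ in $L^r(Q)$ and $\KK_n\to\KK(z,\theta)$ a.e., so Egorov's theorem
identifies the weak limit in \eqref{cf}.

{\bf Thermal power.} Put $a:=\liminf_na_n\in L^1(0,T)$. From \eqref{power} and \eqref{ct} we get,
for a.e.\ $t$,
\begin{equation}\label{powerlim}
\Big|\io\theta(t)\BB:e(\varphi)\Big|\le C_K\big(a(t)+\|\varphi\|_V^2\big)\qquad
\text{for all }\varphi\in V\text{ with }\|\varphi\|_2\le K.
\end{equation}
In particular, all iterated integrals in Definition \ref{def} exist. By Egorov's theorem, outside a
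set of times of arbitrarily small measure, $\|\theta(t)\|_2$ is bounded and
$\|\vartheta_n(t)-\theta(t)\|_2\to0$ uniformly. There we pass to the limit in \eqref{cp} by
\eqref{cu}. The contribution of the exceptional set is small uniformly in $n$, by \eqref{equi}.
\end{proof}

The limit inherits the monotonicity of $z_n$, the lower bounds for $\theta_n$, and the estimates
\eqref{basic} and \eqref{diss}. In case (ii) it also inherits the estimate of Proposition
\ref{p:crit}. It remains to verify the conditions in Definition \ref{def}.

\subsection{The momentum balance}

The tensors $\DD_n$ and $\CC(z_n)$ converge boundedly a.e. Hence \eqref{dmom} and \eqref{conv} give
$\dot v\in L^1(0,T;V^*)$ and, for a.e.\ $t$,
\begin{equation}\label{momae}
\rho\langle\dot v,\varphi\rangle+\io(\sigma+\CC(z)e(u)):e(\varphi)=\langle f,\varphi\rangle
\qquad\text{for all }\varphi\in V.
\end{equation}
This implies \eqref{mom} for $\varphi\in C^1([0,T];V)$. A general $\varphi$ is mollified in time,
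and the thermal term converges by \eqref{powerlim} and Vitali's theorem.

\begin{lemma}\label{l:kin}
We have $v\in C([0,T];L^2(\Om;\R^d))$ and, for all $t$,
\begin{equation}\label{kin}
\tfrac\rho2\|v(t)\|_2^2+\int_0^t\!\io(\sigma+\CC(z)e(u)):e(v)
=\tfrac\rho2\|v_0\|_2^2+\int_0^t\langle f,v\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ by reflection at $0$ and $T$, and let $K:=\sup_t\|v(t)\|_2$. By \eqref{powerlim} and
\eqref{momae} there is an integrable function $\tilde a$ with
$|\langle\dot v(t),\varphi\rangle|\le\tilde a(t)+C\|\varphi\|_V^2$ whenever $\|\varphi\|_2\le K$.
Denote mollification in time by a superscript. Then
\[
|\langle\dot v^\eps,v^{\eps'}\rangle|\le\tilde a^\eps+C\|v^{\eps'}\|_V^2,
\]
and the right-hand side is equi-integrable. As $\eps,\eps'\to0$, the functions
$\langle\dot v^\eps,v^{\eps'}\rangle$ converge to $\langle\dot v,v\rangle$ in measure, hence in
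$L^1(0,T)$. It follows that $\frac d{dt}\|v^\eps-v^{\eps'}\|_2^2\to0$ in $L^1(0,T)$. Thus
$v^\eps\to v$ in $C([0,T];L^2)$ and $\frac d{dt}\|v\|_2^2=2\langle\dot v,v\rangle$. Now take
$\varphi=v(t)$ in \eqref{momae} and integrate.
\end{proof}

\subsection{The semistability condition}

\begin{prop}\label{p:semi}
For every $t\in[0,T]$, $z(t)$ is semistable for $u(t)$.
\end{prop}

\begin{proof}
We use a variant of the recovery sequence of Thomas and Mielke \cite{TM}. Let $t^k$ be the last node
with $t^k\le t$, and put $e_n:=e(u_n(t^k))$. By \eqref{cu}, $e_n\wto e(u(t))$ in $L^2$. We now omit
the argument $t$. Let $\tilde z\in\Z$ with $\tilde z\le z$, let $\eps>0$, and set
$\zeta:=(\tilde z-\eps)_+$ and $A_n:=\{\zeta\le z_n\}$. The complement of $A_n$ lies in
$\{z_n<z-\eps\}$, so its measure tends to zero. The semistability of $z_n$, with the competitor
$\min\{z_n,\zeta\}$, gives
\[
\int_{A_n}\Big(G(z_n,\nabla z_n)+\tfrac12\big(\CC(\max\{z_n,\zeta\})-\CC(\zeta)\big)e_n:e_n\Big)
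\le\io\big(G(\zeta,\nabla\zeta)+|z_n-\zeta|\big).
\]
By the monotonicity of $\CC$, the integrand on the left is nonnegative and convex in
$(\nabla z_n,e_n)$. Since $(1_{A_n},z_n)\to(1,z)$ in $L^1$, Ioffe's theorem gives \eqref{semi} with
$\zeta$ in place of $\tilde z$. Finally, $\zeta\to\tilde z$ in $W^{1,q}(\Om)$ as $\eps\to0$.
\end{proof}

\subsection{The energy equality and the heat equation}

\begin{prop}\label{p:energy}
Equality \eqref{mech} holds for all $t$, and $e(v_n)\to e(v)$ strongly in $L^2(Q)$.
\end{prop}

\begin{proof}
The inequality ``$\le$'' follows from \eqref{dmech}, \eqref{conv}, \eqref{cp}, and lower
semicontinuity. For the converse, let $s_j:=jt/m$ for $j=0,\dots,m$. Semistability at $s_{j-1}$,
with the competitor $z(s_j)$, gives
\[
\W(u(s_{j-1}),z(s_{j-1}))\le\W(u(s_j),z(s_j))+\io\big(z(s_{j-1})-z(s_j)\big)
-\int_{s_{j-1}}^{s_j}\!\io\CC(z(s_j))e(u):e(v).
\]
Sum over $j$ and let $m\to\infty$. The map $z:[0,T]\to L^1(\Om)$ is continuous outside a countable
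set, so dominated convergence yields
\[
\W(u_0,z_0)\le\W(u(t),z(t))+\io(z_0-z(t))-\int_0^t\!\io\CC(z)e(u):e(v).
\]
Together with \eqref{kin}, this is ``$\ge$'' in \eqref{mech}.

Now compare \eqref{dmech} with \eqref{mech} at $t=T$. Using \eqref{cp} and lower semicontinuity
again, we find
\[
\limsup_{n\to\infty}\int_Q\DD_ne(v_n):e(v_n)\le\int_Q\DD(z,\theta)e(v):e(v).
\]
Since $\DD_ne(v)\to\DD(z,\theta)e(v)$ in $L^2(Q)$, expanding the square shows that
$\int_Q\DD_ne(v_n-v):e(v_n-v)\to0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
By Proposition \ref{p:energy}, $\DD_ne(v_n):e(v_n)\to\DD(z,\theta)e(v):e(v)$ in $L^1(Q)$, and the
right-hand side of \eqref{cut} tends to zero in $L^1(Q)$. Test \eqref{dheat} with
$\eta\in C^1(\overline Q)$ on $(0,t)$, and integrate the terms with $\dot\theta_n$ and
$r_n=-\partial_t\hat z_n$ by parts in time. With $\mu_n:=\theta_n+\hat z_n-z_n\ge0$ we obtain
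\begin{align*}
&\io\mu_n(t)\eta(t)-\io\theta_n(0)\eta(0)
+\int_0^t\!\io\big(\KK_n\nabla\theta_n\cdot\nabla\eta-\theta_n\dot\eta\big)\\
&\quad=\int_0^t\!\io\big(\min\{S_n,n^3\}+H_n\big)\eta+\int_0^t\!\ib h_n\eta
+\io\big(z_0\eta(0)-z_n(t)\eta(t)\big)+\int_0^t\!\io\hat z_n\dot\eta.
\end{align*}
By \eqref{conv} and \eqref{cp}, for every $t$ all terms except the first converge to their
counterparts in \eqref{heat}. Hence the functions $\mu_n(t)$, which are bounded in $L^1(\Om)$,
converge weakly$^*$ as measures on $\overline\Om$ for every $t$. The limit equals $\theta_0$ for
$t=0$, and it equals $\theta(t)$ for a.e.\ $t$ by \eqref{rn} and \eqref{ct}. We take it as the
representative of $\theta$. It has bounded variation in $C^1(\overline\Om)^*$, because the
variations of $\theta_n$, $\hat z_n$, and $z_n$ in this space are bounded uniformly in $n$. Thus
\eqref{heat} holds for every $t\in[0,T]$.
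\end{proof}

\end{document}
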